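# Hecke operators on Klingen–Eisenstein series of arbitrary level, at all primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hecke eigenvalues on Klingen–Eisenstein series for $\Gamma_0^{(n)}(N)$, for every degree, level, character and prime, in terms of Hecke operators on the underlying cusp forms. At primes dividing the level, the operators are block triangular for an explicit ordering of the cusps, and we compute the diagonal blocks. We also determine the Hecke module structure of the part on which $U(p)$ is invertible whenever $p^2\mid N$. For squarefree $N$ this is the whole space.

## 1. Known results and what is new

Let $0\le r<n$, $m=n-r$ and $k>n+r+1$. Let $\mathcal E_r(N,\chi)\subset M_k^{(n)}(N,\chi)$ be the span of the Klingen–Eisenstein series lifted from cusp forms of degree $r$.

The best previous explicit results known to me are these.

* Dickson [D] computes the eigenvalues, by a recursion, for **squarefree $N$ and $p\nmid N$**. He extends the commutation relations of Zharkovskaya [Z] and Krieg [Kr] for the Siegel operator $\Phi$. He leaves open both non-squarefree $N$ and $p\mid N$.
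* For **$r=0$**, Walling [W] treats all primes when $N$ is squarefree, and the primes $p\nmid N$ when $N$ is arbitrary. For prime level see also Böcherer [B] and the adelic treatment of Gunji [G].

We remove the restrictions on $r$, $N$ and $p$ simultaneously.

* Theorem 1 treats $p\nmid N$ for every $N$, and replaces the recursion by a product formula. It is an explicit form of the known behaviour of Satake parameters under parabolic induction.
* Theorem 2, the main new result, treats $p\mid N$ for every $N$. For non-squarefree $N$ it is new even when $r=0$.
* Theorem 3 lifts cusp forms to Eisenstein series compatibly with *all* Hecke operators. It extends Walling's diagonalisation and multiplicity-one theorem.

The interaction of $U(p)$ with the boundary has also been studied for $p$-adic forms [BR, LR]. The part on which $U(p)$ is invertible can be approached through Jacquet modules [C]. Our method is a direct lattice count, and it also covers the part on which $U(p)$ is nilpotent, where the other operators at $p$ still have nonzero eigenvalues.

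## 2. Setting

### 2.1. Hecke operators

Let $G_n=\mathrm{GSp}_{2n}$, with similitude $\mu$, act on columns with symplectic basis $e_1,\dots,e_n,e_1^*,\dots,e_n^*$. For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ put $F|g=\det(CZ+D)^{-k}F(g\langle Z\rangle)$. Write
$$u(S)=\begin{pmatrix}1&S\\0&1\end{pmatrix},\qquad \hat D=\begin{pmatrix}{}^tD^{-1}&0\\0&D\end{pmatrix},\qquad S[D]={}^tDSD,$$
so that $\hat D\,u(S)=u(S[D^{-1}])\,\hat D$. For a prime $p$ put $\tau=\mathrm{diag}(1_n,p1_n)$ and $\tau_j=\hat D_j$, where $D_j=\mathrm{diag}(p1_j,1_{n-j})$. In degree $0$ we take $G_0=\mathrm{GL}_1$, replace matrices by their similitudes, and regard constants as cusp forms.

For a character $\psi$ modulo $N$, let $\psi_p$ be its $p$-part and $\psi'$ its prime-to-$p$ part. Gaussian binomial coefficients are written $\binom nj_p$.

For $p\nmid N$, the operators $T(p)$ and $T_j(p^2)$ are as in [D]. They are the double cosets of $\tau$ and $p\tau_j$, acting by $\mu^{nk-n(n+1)/2}\sum_\alpha\chi(\det A_\alpha)F|\alpha$.

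For $p\mid N$, the operators $U(p)$ and $U_j(p)$ act on Fourier coefficients by
$$a(T)\mapsto a(pT),\qquad a(T)\mapsto\sum_{D\in \mathrm{SL}_n(\mathbf Z)\backslash \mathrm{SL}_n(\mathbf Z)D_j\mathrm{SL}_n(\mathbf Z)}a(DT\,{}^tD).$$
These are the operators called $T(p)$ and $T_j(p^2)$ in [W]. All these operators commute. We collect them in the polynomials
$$\mathcal T_p(X)=\sum_{j=0}^np^{j(j-1)/2-nj}\,\pi_{n-j}(X)\,T_j(p^2),\qquad \mathcal U_p(X)=\sum_{j=0}^np^{j(j-1)/2}\,U_j(p)X^j .$$
Here the $\pi_\ell$ are the monic Al-Salam–Chihara polynomials defined by $\pi_0=1$ and
$$X\pi_\ell=\pi_{\ell+1}+(1-p^{-1})p^{-\ell}\pi_\ell+(1-p^{-2\ell})\pi_{\ell-1}.\tag{1}$$
Since $\deg\pi_\ell=\ell$, the polynomial $\mathcal T_p(X)$ determines every $T_j(p^2)$.

An *adelic form* is a function $\mathbf F$ from $G_n(\mathbf A_f)$ to modular forms of weight $k$ and any level. It is required to be left invariant under an open subgroup and to satisfy $\mathbf F(g\gamma)=\mathbf F(g)|\gamma$ for $\gamma\in G_n(\mathbf Q)^+$. The group $G_n(\mathbf A_f)$ acts on the right by $(\mathbf F|h)(g)=\mathbf F(hg)$.

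Let $K=\prod K_p$, where $K_p=\{\kappa\in G_n(\mathbf Z_p):C\equiv0\bmod N\}$, and put $\chi(\kappa)=\bar\chi(\det A)$. Say that $\mathbf F$ has *type $(K,\chi)$* if $\mathbf F|\kappa=\chi(\kappa)\mathbf F$ for $\kappa\in K$. By strong approximation, $\mathbf F\mapsto\mathbf F(1)$ identifies these forms with $M_k^{(n)}(N,\chi)$.

Separating the $p$-component of each rational coset representative gives the adelic operators. For $p\nmid N$ they are $\mu^{nk-n(n+1)/2}\sum\mathbf F|\alpha$, summed over the cosets $K_p\alpha$ in $K_p\tau K_p$ or $K_pp\tau_jK_p$. For $p\mid N$ they are
$$\begin{aligned}\mathbf F|U(p)&=p^{nk-n(n+1)/2}\sum_{B\bmod p}\mathbf F|\tau u(B),\\ \mathbf F|U_j(p)&=\chi'(p)^jp^{j(k-n-1)}\sum_{D,B}\mathbf F|\hat Du(B).\end{aligned}\tag{2}$$
All matrices here lie in $G_n(\mathbf Q_p)$. In the second sum $D$ is as above and $B\in\mathrm{Sym}_n(\mathbf Z_p)/\mathrm{Sym}_n(\mathbf Z_p)[D]$.

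Conjugation by $\tau$ or $\tau_j$ maps the lower unipotent subgroup of $K_p$ into itself. The Iwahori factorisation of $K_p$ therefore turns (2) into
$$\mathbf F|U(p)=p^{nk}\,\mathrm{pr}(\mathbf F|\tau),\qquad \mathbf F|U_j(p)=\chi'(p)^jp^{jk}\tbinom nj_p\,\mathrm{pr}(\mathbf F|\tau_j),\tag{3}$$
where $\mathrm{pr}$ is the averaging projection onto type $(K,\chi)$. These formulas define the operators in any smooth right $G_n(\mathbf A_f)$-module.

### 2.2. Eisenstein series

Let $P\subset G_n$ be the stabiliser of $W_0=\langle e_{r+1},\dots,e_n\rangle$. For $\beta\in P$, let $\omega(\beta)\in G_r$ be its action on $W_0^\perp/W_0$, and let $d(\beta)$ be its determinant on the quotient by $W_0^\perp$.

Let $\mathcal B$ be the space of functions $\phi$ from $G_n(\mathbf A_f)$ to cusp forms of degree $r$ and weight $k$ which are left invariant under an open subgroup and satisfy
$$\phi(g\beta)=d(\beta)^{-k}\phi(g)|\omega(\beta)\qquad(\beta\in P(\mathbf Q)^+).$$
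Its vectors of type $(K,\chi)$ are the collections of cusp forms on the $r$-cusps of $\Gamma_0^{(n)}(N)$. Regard $\phi(g)$ as a function of the upper left $r\times r$ block of $Z$, and put
$$E(\phi)(g)=\sum_{\gamma\in G_n(\mathbf Q)^+/P(\mathbf Q)^+}\phi(g\gamma)|\gamma^{-1}.$$

We use Klingen's theorem ([Kl, §5]; see [H] for congruence subgroups): *for $k>n+r+1$ this series converges absolutely to a modular form, and $\Phi^m(E(\phi)(g))=\phi(g)$.* Thus $E$ is injective. It is visibly $G_n(\mathbf A_f)$-equivariant, and $\mathcal E_r(N,\chi)$ is the image of the vectors of type $(K,\chi)$.

Let $\mathcal S_r$ be the space of adelic cusp forms of degree $r$. Let $\psi$ be a Dirichlet character with $\psi(-1)=(-1)^k$. Let $\xi$ be the character of $\mathbf A_f^\times=\mathbf Q_{>0}\times\hat{\mathbf Z}^\times$ which is $t\mapsto t^{-k}$ on the first factor and $\psi$ on the second. Its value at $p\in\mathbf Q_p^\times$ is
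$$\xi_p(p)=\bar\psi'(p)\,p^{-k}.\tag{4}$$
Let $P(\mathbf A_f)$ act on $\mathcal S_r$ by $v\cdot\beta=\xi(d(\beta))\,v|\omega(\beta)$. Let $I_\psi$ be the space of smooth functions $\phi:G_n(\mathbf A_f)\to\mathcal S_r$ with $\phi(g\beta)=\phi(g)\cdot\beta$.

Evaluation at $1\in G_r(\mathbf A_f)$ gives an isomorphism $\bigoplus_\psi I_\psi\cong\mathcal B$. Indeed, $\ker(d,\omega)$ is an extension of $\mathrm{SL}_m$ by a unipotent group. By strong approximation, its finite adelic points act trivially on $\mathcal B$ by right translation. Now decompose $\mathcal B$ under the central subgroup $\hat{\mathbf Z}^\times$ of the quotient $\mathbf A_f^\times\times G_r(\mathbf A_f)$. Only characters $\psi$ modulo $N$ contribute to type $(K,\chi)$, because $G_n(\mathbf A_f)=G_n(\hat{\mathbf Z})P(\mathbf A_f)$ and principal congruence subgroups are normal.

A *cusp class* is an element of the finite set
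$$K\backslash G_n(\mathbf A_f)/P(\mathbf A_f)=\prod_{p\mid N}K_p\backslash G_n(\mathbf Q_p)/P(\mathbf Q_p).$$
It is a union of classical $r$-cusps. We take representatives $x$ with $x_p=1$ for $p\nmid N$, and put
$$\mathcal S(x,\psi)=\{v\in\mathcal S_r:\ v\cdot x^{-1}\kappa x=\chi(\kappa)v\text{ for all }\kappa\in K\cap xP(\mathbf A_f)x^{-1}\}.$$
This is a space of cusp forms of degree $r$ with a fixed level and character. Let $\mathrm{pr}_x$ be the averaging projection onto it.

For $v\in\mathcal S(x,\psi)$ there is a unique $\phi\in I_\psi$ of type $(K,\chi)$ which is supported on the class of $x$ and has $\phi(x)=v$. Put $E_{x,\psi}(v)=E(\phi)$. Then
$$\mathcal E_r(N,\chi)=\bigoplus_{x,\psi}E_{x,\psi}\big(\mathcal S(x,\psi)\big).\tag{5}$$

### 2.3. Invariants of a cusp

Let $p^a\,\|\,N$ with $a\ge1$. Let $L=\mathbf Z_p^{2n}$, and write a basis of $x_pW_0\cap L$ as the columns of a $2n\times m$ matrix $\binom AC$. Let $p^{c_1},\dots,p^{c_m}$ be the elementary divisors of $C$, with $0\le c_\ell\le\infty$. The integers
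$$i=\#\{\ell:c_\ell=0\},\qquad z=\#\{\ell:c_\ell\ge a\},\qquad \delta_p(x)=\sum_\ell\min(c_\ell,a)$$
depend only on the class of $x$. We call $\delta_p$ the *depth*. We say that $x$ is *split at $p$* if $i+z=m$. This is automatic when $a=1$.

Let $Y=\bigoplus\mathbf Z_pe_\ell^*$. For $0\le\rho\le m$, let $w_\rho$ send $e_\ell\mapsto e_\ell^*\mapsto-e_\ell$ for $r<\ell\le r+\rho$ and fix the other basis vectors. Consider the flag
$$Y_0=0\ \subset\ Y_1=\langle e^*_{r+1},\dots,e^*_{r+\rho}\rangle\ \subset\ Y_2=\langle e^*_1,\dots,e^*_{r+\rho}\rangle\ \subset\ Y_3=Y.$$
View $S\in\mathrm{Sym}_n(\mathbf Q_p)$ as a bilinear form on $\mathbf Q_pY$. Let $R_1\subset Y_1$ and $R_2\subset Y_2$ be the two kernels of the pairing
$$S:Y_1\times Y_2\to\mathbf Q_p/\mathbf Z_p,$$
and put $R_3=Y$. By symmetry $R_1\subset R_2\subset R_3$. For $\nu=1,2,3$, let $b_\nu$ be the dimension of the image of $R_\nu$ in $Y/(Y_{\nu-1}+pY)$. Among the vectors $e_\ell^*$ in $Y_\nu\setminus Y_{\nu-1}$, call the first $b_\nu$ *marked*.

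We say that $u(S)w_\rho$ is *reduced* if $p^{a-1}Y_1\subset R_1$ and the rows of $S$ at all marked vectors vanish. Lemma 4 shows that every class has a reduced representative $x_p$, and that then $b_1=i$ and $b_3=z$. We fix such representatives and write $b=b_2$, so $0\le b\le r$. At a split class, $x_p=w_i$ and $b=r$.

Finally we define Hecke operators of degree $r$ on $\mathcal S(x,\psi)$, by analogy with (3):
$$v|U^x=p^{rk}\,\mathrm{pr}_x(v|\tau),\qquad v|U_j^x=\chi'(p)^jp^{j(k+r-b)}\tbinom bj_p\,\mathrm{pr}_x(v|\tau_j),$$
$$\mathcal U_p^x(X)=\sum_{j=0}^bp^{j(j-1)/2}U_j^xX^j .$$

## 3. Results

In Theorems 1 and 2, $N$ and $\chi$ are arbitrary and $v\in\mathcal S(x,\psi)$.

**Theorem 1.** *Let $p\nmid N$, and put*
$$\theta_\psi=\prod_{\ell=r+1}^n\big(\bar\psi(p)+p^{k-\ell}\big),\qquad \Theta_\psi(X)=\prod_{\ell=r+1}^n\bar\psi(p)p^{k-2\ell}\big(X+\psi(p)p^{k-\ell}+\bar\psi(p)p^{\ell-k}\big).$$
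*Then*
$$E_{x,\psi}(v)|T(p)=\theta_\psi\,E_{x,\psi}(v|T(p)),\qquad E_{x,\psi}(v)|\mathcal T_p(X)=\Theta_\psi(X)\,E_{x,\psi}(v|\mathcal T_p(X)).$$

The operators at $p\nmid N$ are commuting normal operators on $\mathcal S(x,\psi)$. Lifting eigenbases of these spaces therefore gives an eigenbasis of $\mathcal E_r(N,\chi)$ for them.

**Theorem 2.** *Let $p\mid N$, let $i,z$ be the invariants of $x$ at $p$, and put*
$$\Pi_{i,z}(X)=\prod_{\ell=1}^{i}\big(1+\chi'\psi'(p)\,p^{2k-r-1-\ell}X\big)\prod_{\ell=1}^{z}\big(1+\chi'\bar\psi'(p)\,p^{n-\ell}X\big).$$
*Work modulo the summands $(y,\psi)$ of (5) for which $y$ agrees with $x$ away from $p$ and $\delta_p(y)<\delta_p(x)$. Then*
$$E_{x,\psi}(v)|\mathcal U_p(X)\equiv\Pi_{i,z}(X)\,E_{x,\psi}\big(v|\mathcal U_p^x(X)\big),$$
$$E_{x,\psi}(v)|U(p)\equiv\begin{cases}\bar\psi'(p)^z\,p^{i(k-r)-i(i+1)/2}\,E_{x,\psi}(v|U^x)&\text{if $x$ is split at $p$,}\\0&\text{otherwise.}\end{cases}$$

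Theorems 1 and 2 thus express all systems of Hecke eigenvalues on $\mathcal E_r(N,\chi)$, with their algebraic multiplicities, in terms of degree $r$.

For Siegel–Eisenstein series ($r=0$) we have $\mathcal U_p^x=1$. At every level, the eigenvalue of $U_j(p)$ attached to $(x,\psi)$ is then $p^{-j(j-1)/2}$ times the coefficient of $X^j$ in $\Pi_{i,z}(X)$.

For a Hecke module $M$, let $M^\circ$ be the sum of the generalised eigenspaces on which $U(p)$ is invertible for every $p$ with $p^2\mid N$. If $N$ is squarefree, then $M^\circ=M$.

Call $\mathbf i=(i_p)_{p\mid N}$, with $0\le i_p\le m$, *admissible* if $i_p\in\{0,m\}$ whenever $\chi_p^2\ne1$. For admissible $\mathbf i$ define characters $\psi$ and $\eta$ by
$$\psi_p=\begin{cases}\chi_p&(i_p<m),\\ \bar\chi_p&(i_p=m),\end{cases}\qquad \eta_p=\psi_p^{\,m-i_p}.$$
Choose $\gamma_{\mathbf i}\in\mathrm{Sp}_{2n}(\mathbf Z)$ congruent to $w_{i_p}$ modulo each $p^a\,\|\,N$.

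**Theorem 3.** *Let $N$ be arbitrary and $\chi(-1)=(-1)^k$. For each admissible $\mathbf i$ there is a unique linear map $E^*_{\mathbf i}:S_k^{(r)}(N,\chi)^\circ\to\mathcal E_r(N,\chi)$ such that $\Phi^m(E^*_{\mathbf i}(f)|\gamma_{\mathbf i})=f$ and the following hold. For $p\nmid N$,*
$$E^*_{\mathbf i}(f)|T(p)=\eta(p)\theta_\psi\,E^*_{\mathbf i}(f|T(p)),\qquad E^*_{\mathbf i}(f)|\mathcal T_p(X)=\eta(p)^2\Theta_\psi(X)\,E^*_{\mathbf i}(f|\mathcal T_p(X)).$$
*For $p\mid N$, with $i=i_p$ and $z=m-i$,*
$$\begin{aligned}E^*_{\mathbf i}(f)|U(p)&=\eta'(p)\bar\psi'(p)^z\,p^{i(k-r)-i(i+1)/2}\,E^*_{\mathbf i}(f|U(p)),\\ E^*_{\mathbf i}(f)|\mathcal U_p(X)&=\Pi_{i,z}(X)\,E^*_{\mathbf i}(f|\mathcal U_p(X)).\end{aligned}$$
*Moreover*
$$\mathcal E_r(N,\chi)^\circ=\bigoplus_{\mathbf i\ \mathrm{admissible}}E^*_{\mathbf i}\big(S_k^{(r)}(N,\chi)^\circ\big),$$
*and distinct summands have no system of eigenvalues in common.*

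In particular, for squarefree $N$, the space $\mathcal E_r(N,\chi)$ has a basis of eigenforms for all Hecke operators if and only if $S_k^{(r)}(N,\chi)$ has one. For $r\le1$ and any $N$, every joint eigenspace in $\mathcal E_r(N,\chi)^\circ$ is one-dimensional, because an elliptic eigenform is determined up to a scalar by all its eigenvalues.

**Remarks.**

1. The whole space need not be diagonalisable. For $n=1$ and $N=p^3$, the operator $U(p)$ has a Jordan block of size two on the span of the $E_k(p^\ell Z)$, $0\le\ell\le3$.
2. The integer $b$ is not determined by the elementary divisors of $C$. Take $n=2$, $r=\rho=1$ and $p^2\mid N$. The matrices $S=\mathrm{diag}(0,p^{-1})$ and $S=p^{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ both give $c_1=1$, but they give $b=1$ and $b=0$ respectively.
3. In [D] the cusps are represented by Atkin–Lehner matrices. This changes the character of the boundary form and the roots of unity in the formulas.

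## 4. Proof of Theorem 1

Let $\phi\in I_\psi$ have type $(K,\chi)$. By the Iwasawa decomposition, coset representatives $\alpha$ may be taken in $P(\mathbf Q_p)$. Since $x_p=1$, we have $\phi(\alpha x)=\xi(d(\alpha))\,\phi(x)|\omega(\alpha)$. So we must compute the map
$$\Omega:\ \sum K_p\alpha\ \longmapsto\ \sum\xi(d(\alpha))\,G_r(\mathbf Z_p)\,\omega(\alpha).$$
Taking representatives in a Borel subgroup shows that $\Omega$ is a composite of $m$ such maps, each lowering the degree by one. We may therefore assume $m=1$.

Put $e=e_n$ and attach to $K_p\alpha$ the lattice $L'=\alpha^{-1}L$, where $L=\mathbf Z_p^{2n}$. Then $L'\cap\mathbf Q_pe=(d(\alpha)/\mu(\alpha))\mathbf Z_pe$. The lattice induced by $L'$ on $e^\perp/\mathbf Q_pe$ is the one attached to $\omega(\alpha)$.

For $K_p\tau K_p$, the lattices correspond to the Lagrangians $V=pL'/pL$ of $L/pL$. Each Lagrangian in degree $n-1$ arises once from a $V$ containing $e$, and then $d(\alpha)$ is a unit. It arises $p^n$ times from a $V$ not containing $e$, and then $d(\alpha)$ has valuation $1$. By (4),
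$$\Omega\,T(p)=p^{k-n}\big(1+p^n\xi_p(p)\big)T(p)=\big(p^{k-n}+\bar\psi(p)\big)T(p).$$

Now let $\sigma_j=K_p\tau_jK_p$. Here $L'$ is given by the isotropic $j$-dimensional image $V$ of $pL'$ in $L/pL$, together with a matrix $B\in\mathrm{Sym}_j(\mathbf F_p)$. Explicitly, take a symplectic basis $(\epsilon_s,\epsilon_s^*)$ of $L$ with $V=\langle\epsilon_1,\dots,\epsilon_j\rangle$. Then $L'$ is spanned by
$$p^{-1}\epsilon_s+\sum_{t\le j}B_{st}\epsilon_t^*,\quad p\epsilon_s^*\quad(s\le j),\qquad \epsilon_s,\ \epsilon_s^*\quad(s>j).$$

Let $J_s$ be the number of isotropic $s$-dimensional subspaces of $\mathbf F_p^{2n-2}$. There are three positions of $e$.

* If $e\notin V^\perp$, take $\epsilon_1^*=e$. There are $p^{2n-j}J_{j-1}$ such $V$.
* If $e\in V^\perp\setminus V$, take $\epsilon_n=e$. There are $p^jJ_j$ such $V$.
* If $e\in V$, take $\epsilon_1=e$. There are $J_{j-1}$ such $V$. A change of basis fixing $e$ splits off from $B$ either the block $(B_{11})$ or a block $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$.

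Reading off the induced lattice gives the following table.

| Case | $\mathrm{ord}_p\,d(\alpha)$ | Induced double coset | Multiplicity |
|---|---|---|---|
| $e\notin V^\perp$ | $1$ | $\sigma_{j-1}$ | $p^{2n}$ |
| $e\in V^\perp\setminus V$ | $0$ | $\sigma_j$ | $p^j$ |
| $e\in V$, first row of $B$ zero | $-1$ | $\sigma_{j-1}$ | $1$ |
| $e\in V$, $B_{11}\neq0$ | $0$ | $\sigma_{j-1}$ | $p^j-p^{j-1}$ |
| $e\in V$, $B_{11}=0$, first row nonzero | $0$ | $\sigma_{j-2}$ | $p^{2n-j+1}-p^{j-1}$ |

For the last column, note that by $\mathrm{Sp}_{2n-2}(\mathbf Z_p)$-equivariance each of the $p^{s(s+1)/2}J_s$ cosets in $\sigma_s$ occurs equally often. The last entry uses $J_{j-1}/J_{j-2}=(p^{2n-2j+2}-1)/(p^{j-1}-1)$.

With $y=\psi(p)p^{k-n}+\bar\psi(p)p^{n-k}$ we obtain
$$\Omega\sigma_j=p^j\sigma_j+(p^ny+p^j-p^{j-1})\sigma_{j-1}+(p^{2n-j+1}-p^{j-1})\sigma_{j-2},$$
where terms with index outside $[0,n-1]$ are zero. This is the local form of the relation in [Kr] and [D].

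In each degree $n$ put $\tilde\sigma_j=p^{j(j-1)/2-nj}\sigma_j$. The relation becomes
$$\Omega\tilde\sigma_j=\tilde\sigma_j+\big(y+(1-p^{-1})p^{j-n}\big)\tilde\sigma_{j-1}+\big(1-p^{-2(n-j+1)}\big)\tilde\sigma_{j-2}.$$
By (1), this says that
$$\Omega\sum_j\pi_{n-j}\tilde\sigma_j=(X+y)\sum_j\pi_{n-1-j}\tilde\sigma_j.$$
(Iterating gives an identity of the dual Cauchy type studied in [M].) Finally, $T_j(p^2)=T_0(p^2)\sigma_j$ and $\Omega\,T_0(p^2)=\bar\psi(p)p^{k-2n}T_0(p^2)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Fix $p^a\,\|\,N$ with $a\geq 1$. We show that no term of (2) lowers the depth of a cusp, and then we count the terms that preserve it.

### 5.1. Representatives and depth

Let $\Lambda=\langle e_1,\dots,e_n\rangle$. The space $u(S)w_\rho W_0$ is spanned by $e_{r+\rho+1},\dots,e_n$ and the vectors $Sy+y$ with $y\in Y_1$. It depends only on the restriction of $S$ to $Y_1\times Y_2$.

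The projection to $Y$ of its intersection with $L$ is $R_1$. Hence $m-\rho$ of the $c_\ell$ are infinite, and the others describe the finite group $\Delta=Y_1/R_1\cong\bigoplus\mathbf Z/p^{c_\ell}$. Therefore
$$\delta_p(u(S)w_\rho)=a(m-\rho)+\log_p|\Delta/p^a\Delta|.\tag{6}$$

**Lemma 4.** *Every class has a reduced representative. For such a representative $b_1=i$ and $b_3=m-\rho=z$. If the class is split, then $S=0$ and $b_2=r$.*

*Proof.* Let $W=x_pW_0$. Choose the basis of $W\cap L$ so that the last $z$ columns of $C$ are divisible by $p^a$. The corresponding columns of $A$ are independent modulo $p$. After applying some $\hat h$ with $h\in\mathrm{GL}(Y)$, we may assume that they are $e_{n-z+1},\dots,e_n$.

By isotropy, the last $z$ columns of $C$ are the last $z$ columns of a symmetric matrix $C'\equiv0\bmod p^a$. Apply $\left(\begin{smallmatrix}1&0\\-C'&1\end{smallmatrix}\right)\in K_p$. This kills those columns and does not change $C$ modulo $p^a$. Now $C$ has rank $\rho=m-z$, and its nonzero elementary divisors divide $p^{a-1}$.

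The projection of $W$ to $\mathbf Q_pY$ has dimension $\rho$. It lies in the annihilator of $W\cap\mathbf Q_p\Lambda$, which has dimension $r+\rho$. Use $\mathrm{GL}(Y)$ to move these two spaces to $\mathbf Q_pY_1$ and $\mathbf Q_pY_2$. Then $W$ is the graph of a pairing on $Y_1\times Y_2$ which is symmetric on $Y_1$. So $W=u(S)w_\rho W_0$ for a symmetric $S$, and $p^{a-1}\Delta=0$.

After a change of basis of $Y$ preserving the flag, the marked vectors in $Y_\nu\setminus Y_{\nu-1}$ lie in $R_\nu$. Each entry in their rows is then either integral, and so removable by some $u(B)\in K_p$, or has no effect on $W$. This gives a reduced representative.

The equalities $b_1=i$ and $b_3=z$ follow from the description of the $c_\ell$. If the class is split, then $R_1=Y_1$ and $R_2=Y_2$. All basis vectors are then marked, so $S=0$. ∎

**Lemma 5.** *Let $\Delta$ be a subquotient of a finite abelian $p$-group $\Delta'$, with $p^{a-1}\Delta=0$. Then $|\Delta'/p^a\Delta'|\ge|\Delta|$, with equality if and only if $|\Delta'|=|\Delta|$.*

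*Proof.* For a finite abelian group $M$, the number $|M/p^cM|=|M[p^c]|$ cannot increase on passing to a subgroup or a quotient. Hence
$$|\Delta|\le|\Delta'/p^{a-1}\Delta'|\le|\Delta'/p^a\Delta'|.$$
Equality forces $p^{a-1}\Delta'=p^a\Delta'$. Then $p^{a-1}\Delta'=0$ and $|\Delta'|=|\Delta|$. The converse is clear. ∎

### 5.2. The terms that preserve depth

Let $x_p=u(S)w_\rho$ be reduced, and let $s:Y\times Y\to\mathbf Q_p/\mathbf Z_p$ be the reduction of $S$. Put
$$Q=\{\hat h\,u(B):h\in\mathrm{GL}(Y),\ B\in\mathrm{Sym}_n(\mathbf Z_p)\},\qquad Q_x=Q\cap x_pP(\mathbf Q_p)x_p^{-1}.$$

The terms of $U_j(p)$ in (2) are indexed by $Q\backslash Q\tau_jQ$. To $\alpha=\hat Du(B)$ attach the lattice $Y'=D^{-1}Y$ and the pairing $s'=S+B\bmod\mathbf Z_p$ on $Y'$. This identifies the cosets with the pairs $(Y',s')$ such that

* $Y\subset Y'\subset p^{-1}Y$ and $[Y':Y]=p^j$;
* $s':Y'\times Y'\to\mathbf Q_p/\mathbf Z_p$ is a symmetric pairing extending $s$.

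Put $Y'_\nu=Y'\cap\mathbf Q_pY_\nu$. Let $R_1'\subset R_2'$ be the kernels of $s'$ on $Y_1'\times Y_2'$, and put $R_0'=0$ and $R_3'=Y'$.

We may choose $D$ to preserve the rational flag. Then $\hat D$ fixes $w_\rho W_0$, so
$$\alpha x_pW_0=u\big((S+B)[D^{-1}]\big)w_\rho W_0.$$
Thus $\delta_p(\alpha x)$ is given by (6) with $\Delta'=Y_1'/R_1'$ in place of $\Delta$.

Since $R'_\nu\cap Y_\nu\subset R_\nu$, the group $Y_\nu/R_\nu$ is a subquotient of $Y_\nu'/R_\nu'$. Lemma 5 gives
$$\delta_p(\alpha x)\ge\delta_p(x),$$
with equality exactly when $|\Delta'|=|\Delta|$. In that case we call the pair *stationary*. By duality, $|Y_2/R_2|=|\Delta|$ and $|Y_2'/R_2'|=|\Delta'|$. So the pair is stationary if and only if
$$Y'_\nu=Y_\nu+R'_\nu\quad\text{and}\quad R'_\nu\cap Y_\nu=R_\nu\qquad(\nu=1,2,3).\tag{7}$$
Its *type* $(j_1,j_2,j_3)$ is defined by $[Y_\nu':Y_\nu]=p^{j_1+\dots+j_\nu}$.

**Lemma 6.** *The number of stationary pairs of type $(j_1,j_2,j_3)$, where $j=j_1+j_2+j_3$, is*
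$$p^{j(n+1)}\binom i{j_1}_p\binom b{j_2}_p\binom z{j_3}_p\;p^{-j_1(i+r+1)+j_2(r-b)+j_3(n-z)-j_1j_2-j_1j_3-j_2j_3}.\tag{8}$$
*When this is nonzero, the corresponding cosets form one orbit under right multiplication by $Q_x$.*

*Proof.* A *frame* consists, for each $\nu=1,2,3$, of a list of $j_\nu$ vectors of $R_\nu$ which are independent modulo $Y_{\nu-1}+pY$.

*Step 1: stationary pairs come from frames.* Take a stationary pair. By (7) there is a basis of $Y'/Y$, adapted to the flag of the $Y'_\nu/Y_\nu$, whose $\nu$-th part consists of vectors $y/p\in R'_\nu$. Then $y\in R'_\nu\cap Y_\nu=R_\nu$.

Suppose a combination $y$ of the $\nu$-th list lies in $Y_{\nu-1}+pY$. Then $y/p\in Y'_{\nu-1}+Y$, so the combination is trivial modulo $p$. Hence the vectors $y$ form a frame, and
$$R'_\nu=R_\nu+\langle y/p:\ y\text{ in the first }\nu\text{ lists}\rangle.\tag{9}$$

Conversely, take a frame, define $R'_\nu$ by (9), and put $Y'=R_3'$. Extend the frame to a basis of $Y$ adapted to the flag. Dividing the frame vectors by $p$ gives a basis of $Y'$, and (7) follows.

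Thus $Y_\nu'/R_\nu'=Y_\nu/R_\nu$. So exactly one pairing on $Y_1'\times Y_2'$ extends $s$ and has kernels $R_1'$ and $R_2'$. It is symmetric on $Y_1'=Y_1+R_1'$, because $R_1'\subset R_2'$.

In the adapted basis, each entry of a symmetric extension $s'$ of $s$ has $p^\varepsilon$ possible values, where $\varepsilon\in\{0,1,2\}$ counts the frame vectors among its two indices. There are $p^{j(n+1)}$ extensions in all. Prescribing the entries on $Y_1'\times Y_2'$ leaves
$$p^{j(n+1)-j_1(\rho+r+1)-j_2\rho}\tag{10}$$
stationary pairs with the given triple $(R_1',R_2',R_3')$.

*Step 2: counting triples.* Suppose $R'_{\nu-1}$ is given. Consider the map of $\mathbf F_p$-vector spaces
$$p^{-1}R_\nu/(R_\nu+R'_{\nu-1})\longrightarrow p^{-1}Y/(p^{-1}Y_{\nu-1}+Y).$$
It has rank $b_\nu$. By (9), choosing $R'_\nu$ means choosing a $j_\nu$-dimensional subspace of the source on which the map is injective.

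For $\nu=1,2,3$ the source has dimension $\rho$, $\rho+r-j_1$ and $n-j_1-j_2$ respectively. So the number of triples is
$$\binom i{j_1}_pp^{j_1(\rho-i)}\cdot\binom b{j_2}_pp^{j_2(\rho+r-j_1-b)}\cdot\binom z{j_3}_pp^{j_3(n-j_1-j_2-z)}.$$
Multiplying by (10) gives (8).

*Step 3: transitivity on frames.* Let $H\subset\mathrm{GL}(Y)$ be the group preserving the flag and the restriction of $s$ to $Y_1\times Y_2$. It permutes the frames. For each $\nu$, it contains every $h\in\mathrm{GL}(Y)$ such that
$$h|_{Y_{\nu-1}}=1,\qquad (h-1)Y\subset R_\nu.\tag{11}$$
For $\nu=1$ this uses $R_1\subset R_2$.

Suppose two frames of the same type agree in their first $\nu-1$ lists. Extend their $\nu$-th lists to $b_\nu$-tuples in $R_\nu$ which are independent modulo $Y_{\nu-1}+pY$. The two tuples have the same span modulo $Y_{\nu-1}+pY$. Their spans therefore have a common complement in $Y$ containing $Y_{\nu-1}$.

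The map which fixes this complement and sends one tuple to the other satisfies (11). Applying this for $\nu=1,2,3$ shows that $H$ is transitive on frames of a given type.

*Step 4: transitivity on pairs.* The element $\kappa=\hat hu(B_0)\in Q$ lies in $Q_x$ exactly when $h$ preserves the flag and $S+B_0=S[h]$ on $Y_1\times Y_2$. Such a $B_0$ exists exactly when $h\in H$. Since
$$\hat Du(B)\kappa=\widehat{Dh}\,u(B[h]+B_0),$$
right multiplication by $\kappa$ replaces $(R'_\nu)$ by $(h^{-1}R'_\nu)$. Thus $Q_x$ preserves stationarity and type, and it is transitive on the triples of each type.

Two stationary pairs with the same triple differ by a form $B_0$ which is integral on $Y\times Y$ and on $Y_1'\times Y_2'$. In the adapted basis, set the entries of $B_0$ on $Y_1\times Y_2$ and their transposes equal to zero. This does not change $B_0$ modulo forms integral on $Y'$. Now $u(B_0)\in Q_x$, and it carries one pair to the other. ∎

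### 5.3. The diagonal blocks

Let $\phi\in I_\psi$ have type $(K,\chi)$. Suppose that it vanishes on every class which agrees with $x$ away from $p$ and is deeper than $x$ at $p$. Put $v=\phi(x)$. We compute $(\phi|U_j(p))(x)$ and $(\phi|U(p))(x)$ in terms of $v$. Theorem 2 follows by taking $\phi$ supported on a single class and letting $x$ vary.

**The operators $U_j(p)$.** Only stationary terms of (2) contribute. Fix a type with $j_\nu\le b_\nu$ for all $\nu$. Let $D$ be the diagonal matrix which multiplies the first $j_\nu$ marked vectors of $Y_\nu\setminus Y_{\nu-1}$ by $p$, for each $\nu$, and fixes the other basis vectors.

The marked rows of $S$ vanish. Hence $\hat D$ is stationary of this type and commutes with $u(S)$. So $\beta=x_p^{-1}\hat Dx_p=w_\rho^{-1}\hat Dw_\rho$ lies in $P$, and
$$d(\beta)=p^{j_3-j_1},\qquad\omega(\beta)=\tau_{j_2}.$$

By Lemma 6, every stationary coset of this type is $Q\hat D\kappa$ with $\kappa\in Q_x$. The representatives in (2) have lower right block of determinant exactly $p^j$. The corresponding term is therefore
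$$\chi(\kappa)^{-1}\phi(\hat D\kappa x)=\chi(\kappa)^{-1}(v\cdot\beta)\cdot x^{-1}\kappa x.$$

The total sum lies in $\mathcal S(x,\psi)$, so we may apply $\mathrm{pr}_x$ to each term. Every term of this type then becomes $\xi_p(p)^{j_3-j_1}\mathrm{pr}_x(v|\tau_{j_2})$.

Now use (2), (4) and (8). The factor $p^{j(j-1)/2}$ in $\mathcal U_p(X)$ cancels the cross terms in (8), and the sum over types factors:
$$\begin{aligned}(\phi|\mathcal U_p(X))(x)={}&\sum_{j_1}p^{j_1(j_1-1)/2}\binom i{j_1}_p\big(\chi'\psi'(p)p^{2k-r-1-i}X\big)^{j_1}\\&\times\sum_{j_3}p^{j_3(j_3-1)/2}\binom z{j_3}_p\big(\chi'\bar\psi'(p)p^{n-z}X\big)^{j_3}\times v|\mathcal U_p^x(X).\end{aligned}$$
The Gaussian binomial theorem
$$\sum_jp^{j(j-1)/2}\binom cj_pT^j=\prod_{\ell=0}^{c-1}(1+p^\ell T)\tag{12}$$
identifies the product of the first two factors with $\Pi_{i,z}(X)$.

**The operator $U(p)$.** We have $\tau u(B)x_p=u((S+B)/p)\,w_\rho\beta$, where $\beta=w_\rho^{-1}\tau w_\rho\in P$ has $d(\beta)=p^z$ and $\omega(\beta)=\tau$.

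The group $\Delta'$ attached to $(S+B)/p$ satisfies $p\Delta'\cong\Delta$. By (6) and Lemma 5, the depth strictly increases unless $p\Delta'=\Delta'$, that is, unless $\Delta'=0$.

If $x$ is not split, then $\Delta\neq0$ and no term contributes.

If $x$ is split, then $S=0$ and $\rho=i$. The contributing $B$ are those which vanish modulo $p$ on $Y_1\times Y_2$. They form a proportion $p^{-i(i+1)/2-ir}$ of all $B$, and they can be chosen with $u(B)\in Q_x$. Applying $\mathrm{pr}_x$ as before gives
$$(\phi|U(p))(x)=p^{nk-i(i+1)/2-ir}\xi_p(p)^z\,\mathrm{pr}_x(v|\tau)=\bar\psi'(p)^zp^{i(k-r)-i(i+1)/2}\,v|U^x.$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

**Step 1: boundary forms at split classes.** Let $x_p=w_{i_p}$ for all $p\mid N$, and for now let $\psi$ be any character occurring in (5). Fix $p^a\,\|\,N$, write $i=i_p$ and $z=m-i$, and put $W=w_iW_0$.

Let $\kappa\in K_p$ stabilise $W$. Modulo $p^a$ it preserves the flag of coordinate submodules
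$$\Lambda\cap W\subset\Lambda\cap W^\perp\subset\Lambda.$$
Let $u_1,u_2,u_3$ be its determinants on the successive quotients, which have ranks $z,r,i$. Put $\beta=w_i^{-1}\kappa w_i$ and $g=\omega(\beta)$. Then $g$ lies in the degree $r$ group $K_p^{(r)}$, and modulo $p^a$ we have
$$\det A_\kappa=u_1u_2u_3,\qquad\det A_g=u_2,\qquad d(\beta)=\mu(g)^zu_3/u_1.$$
The last equality holds because $L/(\Lambda+W^\perp)$ is dual to $\Lambda\cap W$.

The condition at $p$ defining $\mathcal S(x,\psi)$ is therefore
$$\psi_p\big(\mu(g)^zu_3/u_1\big)\,v|g=\bar\chi_p(u_1u_2u_3)\,v.$$
Block diagonal matrices show that $g\in K_p^{(r)}$, $u_1$ (if $z>0$) and $u_3$ (if $i>0$) can be prescribed independently.

So $v\ne0$ forces $\psi_p=\chi_p$ if $z>0$, and $\psi_p=\bar\chi_p$ if $i>0$. This says that $\mathbf i$ is admissible and that $\psi$ is the character attached to it. This character has $\psi(-1)=\chi(-1)=(-1)^k$, as required.

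The remaining condition is $v|g=\bar\eta(\mu(g))\chi(g)v$ for $g\in K^{(r)}$. View $\eta$ as a character of $\mathbf A_f^\times/\mathbf Q_{>0}=\hat{\mathbf Z}^\times$. Then
$$S_k^{(r)}(N,\chi)\xrightarrow{\ \sim\ }\mathcal S(x,\psi),\qquad f\mapsto(\bar\eta\circ\mu)\,\mathbf f,\tag{13}$$
where $\mathbf f$ is the adelic form attached to $f$. Under (13), the component at $x$ of $F\in\mathcal E_r(N,\chi)$ is $\Phi^m(F|\gamma_{\mathbf i})$.

The value of $\bar\eta$ at $p\in\mathbf Q_p^\times$ is $\eta'(p)$. Using (3) and $b=r$, we see that (13) carries the operators $T(p)$, $\mathcal T_p$, $U^x$ and $\mathcal U^x_p$ on $\mathcal S(x,\psi)$ to
$$\eta(p)T(p),\qquad \eta(p)^2\mathcal T_p,\qquad \eta'(p)U(p),\qquad \mathcal U_p$$
on $S_k^{(r)}(N,\chi)$. The diagonal blocks of Theorems 1 and 2 thus give exactly the four formulas in Theorem 3.

**Step 2: the eigenvalues determine $i_p$.** By Theorems 1 and 2, the total depth $\sum_p\delta_p$ defines a Hecke-stable filtration of (5). The associated graded module is $\bigoplus\mathcal S(x,\psi)$, with the diagonal blocks acting.

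Let $\lambda$ be a system of eigenvalues occurring in the summand $\mathcal S(x,\psi)$, and let $p\mid N$. Then
$$\lambda(\mathcal U_p(X))=\Pi_{i,z}(X)\,h(X),$$
where $v|\mathcal U^x_p(X)=h(X)v$ for some $v\ne0$.

Cusp forms have finite norm
$$\|v\|=\sup_{g,Z}\ |\mu(g)|_{\mathbf A_f}^{-rk/2}\det(\mathrm{Im}\,Z)^{k/2}\,|v(g)(Z)|.$$
The elements $\tau_j$ and all compact subgroups act isometrically, so $\mathrm{pr}_x$ has norm at most $1$. Hence $\|U_j^x\|\le p^{j(k+r-b)}\binom bj_p$. For $|X|\le p^{-(k+r+1)}$, formula (12) gives
$$|h(X)-1|\le\prod_{\ell=2}^{b+1}(1+p^{-\ell})-1\le \exp(1/2)-1<1.$$
So $h$ has no zero in this closed disc.

The last $z$ factors of $\Pi_{i,z}$ have no zero there either, since $n-\ell<k+r+1$. Each of the first $i$ factors has its zero in the disc, since $k\ge n+r+2$ gives
$$2k-r-1-\ell\ge2k-n-1\ge k+r+1.$$
Therefore $i$ is the number of zeros of $\lambda(\mathcal U_p(X))$ in the disc $|X|\le p^{-(k+r+1)}$. In particular it is determined by $\lambda$.

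**Step 3: splitting.** Let $\lambda$ occur in $\mathcal E_r(N,\chi)^\circ$. By the formula for $U(p)$ in Theorem 2, it occurs only at classes which are split at every $p$ with $p^2\mid N$. Such classes are split at every $p\mid N$. By Steps 1 and 2, $\lambda$ occurs in exactly one summand $\mathcal S(x,\psi)$ of the graded module, and this summand belongs to an admissible $\mathbf i$.

Taking generalised eigenspaces is exact. Hence $F\mapsto\Phi^m(F|\gamma_{\mathbf i})$ is a Hecke-equivariant isomorphism from the generalised $\lambda$-eigenspace of $\mathcal E_r(N,\chi)$ onto that of this summand.

The diagonal block of $U(p)$ is a nonzero multiple of the degree $r$ operator $U(p)$. So, as $\lambda$ varies with $\mathbf i$ fixed, the target spaces sum to $S_k^{(r)}(N,\chi)^\circ$. Define $E^*_{\mathbf i}$ as the sum of the inverse isomorphisms. This gives the four formulas, the direct sum decomposition and the disjointness of the eigenvalue systems.

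Any other map satisfying the four formulas respects the same generalised eigenspaces. On each of these the value at $\gamma_{\mathbf i}$ is injective, so $E^*_{\mathbf i}$ is unique. ∎
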